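# Bagged confidence bounds for stochastic programs at every resample size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lam and Qian bound the optimal value of a stochastic program by bagging sample average approximations (SAAs) of size $k$ drawn from $n$ observations. For general problems their guarantee needs $k=o(n)$ without replacement, and $k=O(n^\gamma)$ with $\gamma<1/2$ with replacement. It also needs $2+\delta$ moments and $B\gg n$ resamples, and it carries an unobservable error term unless the problem is non-degenerate. We assume only a square-integrable envelope and prove coverage with no error term. For every Glivenko–Cantelli problem, their bound is valid at every resample size. For an arbitrary problem, it is valid at all but a vanishing fraction of the sizes $k<n$. It is valid for all problems if and only if $k/n$ has no limit point in $(0,\infty)$. A different standard error gives validity for all problems, all $k\to\infty$ and all $B\ge1$. We also extend their central limit theorem to $k=o(n)$ with replacement.

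## 1. Setting and previous results

Let $\xi_1,\dots,\xi_n$ be i.i.d. with law $F$, and put
$$Z(x)=Eh(x,\xi),\qquad Z^*=\inf_{x\in\mathcal X}Z(x),\qquad M(\xi)=\sup_{x\in\mathcal X}|h(x,\xi)|.$$
A *problem* is a pair $(h,F)$ with
$$EM^2<\infty .$$
The decision and sample spaces are standard Borel and $h$ is Borel. Infima over $x$ are then universally measurable, and so are suitable choices of near-minimizers. A problem is *Glivenko–Cantelli* (GC) if $E\sup_x|n^{-1}\sum_ih(x,\xi_i)-Z(x)|\to0$. This holds, for example, if $\mathcal X$ is compact and $h$ is continuous in $x$, or if the costs form a VC class.

A *bag* consists of $k$ uniform draws from $\{1,\dots,n\}$, independent of the data. The draws are made without replacement (**scheme U**, $1\le k\le n-1$) or with replacement (**scheme V**, any $k\ge1$). For a bag with count vector $N$, put
$$f(N)=\inf_x\sum_iN_ih(x,\xi_i),\qquad H=f(N)/k,\qquad T=E_*H,\qquad \mu_{n,k}=EH,$$
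where $E_*$ is expectation given the data. Under U, $\mu_{n,k}$ equals $W_k$, the expected value of an SAA on $k$ i.i.d. observations.

Fix $\alpha\in(0,1/2)$ and $z=\Phi^{-1}(1-\alpha)$. Algorithm 1 of Lam and Qian [1] draws $B$ independent bags $N^b$, with values $H_b$ and average $\bar H$. It outputs
$$L=\bar H-z\tilde\sigma,\qquad \tilde\sigma^2=\kappa^2\sum_{i=1}^n\Big[\frac1B\sum_{b=1}^B\Big(N_i^b-\frac kn\Big)(H_b-\bar H)\Big]^2,$$
where $\kappa=n/(n-k)$ under U and $\kappa=1$ under V. The quantity $\tilde\sigma^2$ is the infinitesimal jackknife (IJ) variance estimate. The version with $B=\infty$ is
$$L_\infty=T-z\sigma_{IJ},\qquad \sigma_{IJ}^2=\kappa^2\sum_i\operatorname{Cov}_*(N_i,H)^2 .$$

Limits are taken as $n\to\infty$ with the problem fixed and $k=k_n$, $B=B_n$. A bound $L$ is **valid** if
$$\liminf_nP(L\le Z^*)\ge1-\alpha .$$
Applying a valid bound to the cost $h(x,\xi)-h(\hat x,\xi)$ and changing its sign bounds the optimality gap of a fixed candidate $\hat x$.

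### Previous results

The best guarantee for $L$ that I know of is in the revised version of [1] (Theorems 3, 4 and 8–10, and Corollary 2). It assumes $EM^2<\infty$, $E\sup_x|h(x,\xi)-h(x,\xi')|^{2+\delta}<\infty$, $B/n\to\infty$, and one of the following:

* scheme U with $k=o(n)$;
* scheme V with $k=O(n^\gamma)$ for some $\gamma<1/2$;
* scheme U with $k\le\theta n$, $\theta<1$, for a Lipschitz cost on a compact subset of $\mathbb R^d$ with an essentially unique optimal solution.

It concludes that $\liminf P(L-o_p(n^{-1/2})\le W_k)\ge1-\alpha$, where $W_k\le Z^*$. The $o_p$ term is removed under a further non-degeneracy condition. The regime that [1] recommends in practice, scheme V with $k$ close to $n$, is not covered.

Other work treats general bagged statistics.

* Zhou, Mentch and Hooker [2] give central limit theorems with replacement for $k=o(n^{1/4})$, and for larger $k$ under a variance-ratio condition on an auxiliary kernel.
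* Peng, Mentch and Stefanski [3] study the bias and consistency of the IJ.
* RoyChowdhury and Lam [4] obtain intervals for $W_k$ by a cheap bootstrap, with $B\gg n/k$ bags and $k=o(n^{1/4})$.

These approaches to coverage rely on the bagged estimator being asymptotically normal. That generally fails when $k\asymp n$ and there are several optimal solutions. For a single SAA ($k=n$), Bayraksan and Morton [5] proved validity of their single-replication procedure without normality, assuming a compact $\mathcal X$, continuity in $x$, and $EM^2<\infty$.

## 2. Results

The numbers $\mu_{n,k}$ are nondecreasing in $k$, because the value of a bag is at least the average of its leave-one-out values (the argument of [6]). Put
$$\Delta_{n,k}=(k-1)(\mu_{n,k}-\mu_{n,k-1})\ge0,\qquad\Delta_{n,1}=0 .$$
All statements hold for both schemes unless one is named.

**Theorem 1 (coverage of the unmodified algorithm).** *Consider any problem, and let $B\to\infty$ and $kB/n\to\infty$. Then $L$ is valid whenever*
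$$\min\{k/n,\ \Delta_{n,k}\}\to0. \tag{1}$$
*Condition (1) holds in each of the following cases:*

* *(a) $k/n\to0$;*
* *(b) the scheme is V and $k/n\to\infty$;*
* *(c) the problem is GC and $k_n$ is arbitrary;*
* *(d) $k_n\in\mathcal K_n$, for certain problem-dependent sets $\mathcal K_n\subseteq\{1,\dots,n-1\}$ with $|\mathcal K_n|/n\to1$.*

*In particular, fix $0<a<b<1$ and draw $k$ once, uniformly from the integers in $[an,bn]$ and independently of the data. If $B\to\infty$, then $L$ is valid for every problem.*

The exceptional sizes in (d) do occur.

**Theorem 2 (sharpness).** *Let $B/n\to\infty$, and suppose $k_n/n$ has a limit point $c\in(0,\infty)$. Then $L$ is not valid for some problem with countable $\mathcal X$, $|h|\le2$, and a unique optimal solution whose cost has variance $1$. Under U with $c=1$, the lower limit of the coverage can be made smaller than $1/2+\varepsilon$ for any $\varepsilon>0$.*

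*Consequently, when $B/n\to\infty$, $L$ is valid for every problem if and only if $k_n/n$ has no limit point in $(0,\infty)$.*

The failure can be repaired by using the solutions of the SAAs as well as their values. Let $x(N)$ be a $k^{-2}$-optimal solution of the SAA with value $H$, chosen as a measurable function of $N$ and the data. Define
$$L^\sharp=\bar H-zs,\qquad s^2=\sum_{i=1}^nd_i^2,\qquad d_i=\frac1{kB}\sum_{b=1}^BN_i^b\big(h(x(N^b),\xi_i)-H_b\big).$$

**Theorem 3 (a bound valid for all problems).** *Consider any problem, and let $k\to\infty$.*

* *(i) $L^\sharp$ is valid for every sequence $B\ge1$. Here $k=n$ is also allowed under U.*
* *(ii) If $B\to\infty$, $kB/n\to\infty$ and $\Delta_{n,k}\to0$, then $s-\sigma_{IJ}$ and $L^\sharp-L_\infty$ are $o_p(n^{-1/2})$. The condition on $\Delta_{n,k}$ is automatic for GC problems.*

Under U with $k=n$ and $B=1$, $L^\sharp$ is the single-replication bound, up to a factor $n/(n-1)$ in the variance. So (i) removes compactness and continuity from the theorem of [5]. By (ii), for a GC problem with $k\asymp n$, any diverging number of SAAs reproduces the ideal bagged bound to first order.

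**Theorem 4 (central limit theorem).** *Consider any problem, and let $n\ge4$ and $k\le n/2$. There is a function $g=g_{n,k}$ with $Eg=0$ and $|g|\le M+EM$ such that*
$$nE\big(T-\mu_{n,k}-\bar g\big)^2+E\big(\sqrt n\,\sigma_{IJ}-\hat\sigma_g\big)^2\le C\,\frac kn\,EM^2. \tag{2}$$
*Here $\bar g$ and $\hat\sigma_g^2$ are the mean and variance of $g$ under the empirical law, and $C$ is an absolute constant.*

*If $k=o(n)$ and $B/n\to\infty$, then $\bar H-\mu_{n,k}=\bar g+o_p(n^{-1/2})$ and $n\tilde\sigma^2=Eg^2+o_p(1)$. If also $\liminf Eg^2>0$, then*
$$(\bar H-\mu_{n,k})/\tilde\sigma\Rightarrow\mathcal N(0,1).$$
*Under V we have $0\le W_k-\mu_{n,k}\le(k/n)EM$, so $W_k$ may replace $\mu_{n,k}$ when $k=o(\sqrt n)$.*

**Why $k\asymp n$ matters.** Suppose two optimal solutions $x_1,x_2$ have costs that are not almost surely equal. Then
$$Z^*-W_k\ge\tfrac12E\Big|\frac1k\sum_{i\le k}\big(h(x_1,\xi_i)-h(x_2,\xi_i)\big)\Big|\gtrsim k^{-1/2}.$$
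For such problems [1] allows only $k=o(n)$, so the bias of its bound is of larger order than $n^{-1/2}$. Theorems 1 and 3 allow $k\asymp n$, where $Z^*-W_k=O(n^{-1/2})$ for Lipschitz problems on compact subsets of $\mathbb R^d$.

**Scope.** As in [1] and [5], the coverage statements are asymptotic for each fixed problem, and are not uniform over problems. When $B\ll n$, Monte Carlo noise can make $L$ very conservative, and $L^\sharp$ is preferable.

**Method.** Bayraksan and Morton compare the SAA with an optimal solution of least variance. In our setting there may be no optimal solution, and the SAA may be inconsistent. Section 3 constructs a substitute by convex duality. It is a function $u$ whose sample averages dominate all SAA values, and with which every near-optimal cost vector is sufficiently correlated.

**Notation.** For a function $\varphi$, write $\varphi_i=\varphi(\xi_i)$ and $\bar\varphi=n^{-1}\sum_i\varphi_i$, and let $\|\varphi\|_2$ be its $L^2(F)$ norm. For vectors, $|\cdot|$ is the Euclidean norm, $\langle a,b\rangle_n=n^{-1}\sum_ia_ib_i$, and $\|a\|_n^2=\langle a,a\rangle_n$. Under both schemes,
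$$E|N/k|^2\le1/k+1/n. \tag{3}$$

## 3. A linear majorant for SAA values

For $w\in L^2(F)$, possibly signed, and a finite vector $q\ge0$, set
$$S(q,w)=\inf_x\sum_iq_iw(\xi_i)h(x,\xi_i).$$
Let $\Lambda_m(w)=ES(q,w)$ for $q$ the uniform probability vector on $m$ points, and let $\Lambda=\sup_m\Lambda_m$.

The function $q\mapsto ES(q,w)$ is concave and symmetric. Averaging over permutations, as in [1], gives
$$ES(p,w)\le\Lambda_m(w)\quad\text{for every probability vector }p\in\mathbb R^m. \tag{4}$$
In particular $\Lambda_m\uparrow\Lambda$. Hence $\Lambda$ is concave and positively homogeneous, and $|\Lambda(w)-\Lambda(w')|\le E|w-w'|M$. Put
$$W=\Lambda(1)=\lim_kW_k\le Z^*.$$

**Lemma 1.** *Fix $w\in L^2(F)$. Uniformly over vectors $q\ge0$ with $Q=\sum_iq_i\le1$,*
$$E|S(q,w)-Q\Lambda(w)|\to0\quad\text{as }|q|\to0 .$$

*Proof.* Replacing $w$ by $w'$ changes the left side by at most $2E|w-w'|M$. By truncation and scaling we may assume $|w|\le1$.

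The Efron–Stein inequality [7] gives $\operatorname{Var}S(q,w)\le2|q|^2EM^2$, so it remains to treat the mean. Let $|q|\le\delta$. If $Q\le\sqrt\delta$, both $ES(q,w)$ and $Q\Lambda(w)$ are at most $\sqrt\delta\,EM$ in absolute value.

Otherwise $p=q/Q$ satisfies $|p|^2\le\delta$. Draw $m$ indices independently from $p$, and let $\hat p$ be their empirical law. By concavity, $ES(p,w)\ge ES(\hat p,w)$. The indices are distinct except with probability at most $m^2\delta/2$. Together with (4), this gives
$$\Lambda_m(w)-m^2\delta\,EM\le ES(p,w)\le\Lambda(w).$$
Let $\delta\to0$ and then $m\to\infty$. ∎

**Lemma 2.** *There is a function $u$ with $|u|\le M$ and $Eu=W$ such that, with $\psi=u-W$ and $\sigma^2=E\psi^2$:*

* *(i) for every probability vector $p$, almost surely $S(p,1)\le\sum_ip_iu(\xi_i)$;*
* *(ii) $\liminf_{t\downarrow0}\big(\Lambda(1+t\psi)-W\big)/t\ge\sigma^2$.*

*Proof.* Let
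$$\mathcal C=\{v\in L^2(F):\ Ewv\ge\Lambda(w)\text{ for all }w\in L^2(F)\}.$$
The functional $-\Lambda$ is sublinear and continuous. By the Hahn–Banach theorem, $\Lambda(w)=\min_{v\in\mathcal C}Ewv$ for each $w$. Testing with $w=-\operatorname{sign}(v)1_{\{|v|>M\}}$ shows that $|v|\le M$ almost everywhere for every $v\in\mathcal C$. So $\mathcal C$ is convex and weakly compact.

Let $u$ be the element of least norm in the nonempty closed convex set $\mathcal C_0=\{v\in\mathcal C:Ev=W\}$. Then $Euv\ge Eu^2$ on $\mathcal C_0$. Equivalently,
$$E\psi v\ge\sigma^2\qquad(v\in\mathcal C_0). \tag{5}$$

(i) Let $p\in\mathbb R^m$, and write $H_p(\xi_1,\dots,\xi_m)=S(p,1)$. For a measurable rectangle $A=A_1\times\dots\times A_m$, define
$$w=\sum_{j=1}^mp_j1_{A_j}\prod_{l\ne j}F(A_l).$$
Define $w_n$ in the same way, with $F$ replaced by the empirical law of $\xi_1,\dots,\xi_n$. A sum of infima is at most the infimum of the sum, so
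$$n^{-m}\sum_{i_1,\dots,i_m\le n}(1_AH_p)(\xi_{i_1},\dots,\xi_{i_m})\le\inf_x\frac1n\sum_{i\le n}w_n(\xi_i)h(x,\xi_i).$$
We have $0\le w,w_n\le1$, and $\sup|w_n-w|\to0$ almost surely. Take expectations and let $n\to\infty$. Tuples with repeated indices are negligible, so
$$E[1_AH_p]\le\Lambda(w)\le Ewu=E\Big[1_A\sum_jp_ju(\xi_j)\Big].$$
The inequality between the outer terms extends to finite disjoint unions of rectangles. By the monotone class theorem it extends to all measurable $A$. This proves (i).

(ii) Choose $v_t\in\mathcal C$ with $E(1+t\psi)v_t=\Lambda(1+t\psi)$. Since $Ev_t\ge W$, the difference quotient is at least $E\psi v_t$. Also $Ev_t\to W$ as $t\downarrow0$, so every weak cluster point of $v_t$ lies in $\mathcal C_0$. Now apply (5). ∎

We keep $u$, $\psi$ and $\sigma$ for the proofs of Theorems 1 and 3. Note that $\sigma\le\|M\|_2$. If $\sigma=0$, then $\bar H\le W\le Z^*$ almost surely, so both $L$ and $L^\sharp$ cover with probability one.

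**Lemma 3.** *There is a bounded nondecreasing function $\omega$ with $\omega(0+)=0$ and the following property. Let $p$ be a probability vector, let $0\le q\le p$, and put $Q=\sum_iq_i$. Let $\hat x$ be a data-dependent decision whose costs $a_i=h(\hat x,\xi_i)$ satisfy $\sum_ip_ia_i\le S(p,1)+\eta$. Then*
$$E\Big[Q\sigma^2-\sum_iq_i\psi_i\big(a_i-S(p,1)\big)\Big]_+\le\omega(|p|+\eta).$$

*Proof.* The left side is at most $\sigma^2+2\sigma\|M\|_2$. It suffices to show that it tends to zero uniformly as $|p|+\eta\to0$. For fixed $t>0$,
$$\begin{aligned}t\sum_iq_i\psi_ia_i&=\sum_i(p_i-q_i)a_i+\sum_iq_i(1+t\psi_i)a_i-\sum_ip_ia_i\\&\ge S(p-q,1)+S(q,1+t\psi)-S(p,1)-\eta .\end{aligned}$$
By Lemma 1, the last line is $Q(\Lambda(1+t\psi)-W)+o(1)$ in $L^1$, uniformly. By Cauchy–Schwarz,
$$E\Big|S(p,1)\sum_iq_i\psi_i\Big|\le\|M\|_2\,\sigma|p|\to0 .$$
So the upper limit of the left side in the lemma is at most $[\sigma^2-(\Lambda(1+t\psi)-W)/t]_+$. Let $t\downarrow0$ and use Lemma 2(ii). ∎

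## 4. The infinitesimal jackknife vector

Define
$$\nu=k,\quad\tau=1\quad\text{under V};\qquad \nu=\frac{k(n-k)}{n-1},\quad\tau=\frac{n-1}n\quad\text{under U}.$$
Then $1\le\nu\le k$, and $\nu\ge\min(k,n-k)/2$ under U. The vector $X=N-(k/n)\mathbf 1$ has covariance $(\nu/n)(\mathrm{Id}-\mathbf 1\mathbf 1^\top/n)$. Put
$$Y=\frac{f(N)-E_*f(N)}{\sqrt\nu},\qquad\zeta_\varphi=\frac1{\sqrt\nu}\sum_iX_i\varphi_i,$$
$$\gamma=\frac n{\sqrt\nu}E_*[XY],\qquad\tilde\gamma=\frac n{\sqrt\nu}\cdot\frac1B\sum_bX^b(Y_b-\bar Y).$$
Direct substitution gives
$$\sqrt n\,\sigma_{IJ}=\|\gamma\|_n/\tau,\qquad\sqrt n\,\tilde\sigma=\|\tilde\gamma\|_n/\tau,\qquad\langle\gamma,\varphi\rangle_n=E_*[\zeta_\varphi Y]. \tag{6}$$
Also, $E_*[\zeta_\varphi\zeta_{\varphi'}]$ is the empirical covariance of $\varphi$ and $\varphi'$.

Make $k+1$ draws under the given scheme. Call the first two $I$ and $J$, and let $N'$ count the remaining $k-1$. With $e_i$ the unit vectors, both $N'+e_I$ and $N'+e_J$ have the law of $N$. For $i\ne j$,
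$$\gamma_i-\gamma_j=\frac n\nu E_*[(N_i-N_j)f(N)]=E_*[f(N'+e_i)-f(N'+e_j)\mid I=i,J=j]. \tag{7}$$
Under V, this follows from $E_*[N_if(N)]=(k/n)E_*f(N'+e_i)$. Under U, it follows from $P(N_i=1,N_j=0)=\nu/n$.

Since $\sum_j\gamma_j=0$ and $|f(N'+e_i)-f(N'+e_j)|\le M_i+M_j$, averaging (7) over $j$ gives
$$\gamma_i=\tau E_*[f(N'+e_I)-f(N'+e_J)\mid I=i],\qquad|\gamma_i|\le M_i+\bar M. \tag{8}$$

**Lemma 4.** *We have $E_*Y^2\le2\|M\|_n^2$, and $E_*\zeta_\varphi^4\le C\|\varphi\|_\infty^4$ for bounded $\varphi$. Moreover:*

* *(i) if $kB/n\to\infty$, then $\bar H-T=o_p(n^{-1/2})$;*
* *(ii) if $B\to\infty$, then $\langle\tilde\gamma-\gamma,\varphi\rangle_n=o_p(1)$ for each bounded $\varphi$;*
* *(iii) if $B/n\to\infty$, then $\|\tilde\gamma-\gamma\|_n=o_p(1)$.*

*Proof.* We have
$$\operatorname{Var}_*f(N)\le\frac\nu2E_*\big(f(N'+e_I)-f(N'+e_J)\big)^2\le2\nu\|M\|_n^2 .$$
Under V, the first inequality is Efron–Stein. Under U, it follows from the Poincaré inequality for the chain that swaps a random element of a $k$-set with a random element of its complement. That chain has spectral gap $n/(k(n-k))$ [8].

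The fourth-moment bound follows from Hoeffding's inequality [9]. Under U, apply it to the smaller of the bag and its complement.

(i) We have $\operatorname{Var}_*\bar H\le2\|M\|_n^2/(kB)$.

(ii) The quantity $\langle\tilde\gamma,\varphi\rangle_n$ is the sample covariance of $B$ conditionally independent copies of $(\zeta_\varphi,Y)$. By Hölder's inequality, $E_*|\zeta_\varphi Y|^{4/3}=O_p(1)$. The weak law of large numbers holds uniformly over laws with bounded $4/3$ moment. Apply it to $\zeta_\varphi Y$, $\zeta_\varphi$ and $Y$.

(iii) Let $\chi=\|nX/\sqrt\nu\|_n^2$. Under U, $\chi=n-1$. Under V, $\chi=n-k+(2n/k)K$, where $K$ counts the pairs of equal draws. The indicators in $K$ are pairwise independent, so $E\chi=n-1$ and $\operatorname{Var}\chi\le2n$.

Hence $E[\chi;\chi>Rn]\le4\operatorname{Var}\chi/(Rn)\le8/R$ for $R\ge2$. Split each summand $X^bY_b$ according to whether $\chi\le Rn$. This gives
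$$E_*\|\tilde\gamma-\gamma\|_n\le(E_*Y^2)^{1/2}\Big(\sqrt{Rn/B}+2\sqrt{8/R}+\sqrt n/B\Big),$$
where the last term accounts for $\bar Y$. Let $n\to\infty$ and then $R\to\infty$. ∎

Write $a_i(N)=h(x(N),\xi_i)$, and define
$$\beta_i=\frac nkE_*\big[N_i(a_i(N)-H)\big]=E_*\big[a_I(N'+e_I)-f(N'+e_I)/k\ \big|\ I=i\big].$$

**Lemma 5.** *If $k\to\infty$ and $\Delta_{n,k}\to0$, then $E\|\gamma-\beta\|_n^2\to0$.*

*Proof.* Let
$$r=f(N'+e_I)-f(N')-a_I(N'+e_I),$$
and define $r'$ in the same way with $J$ in place of $I$. Using $x(N'+e_I)$ as a candidate in $f(N')$ shows that $r\ge-1/k$.

Given $N'+e_I$, the index $I$ has law $(N'+e_I)/k$. So $Ea_I(N'+e_I)\ge\mu_{n,k}$, and
$$Er\le k\mu_{n,k}-(k-1)\mu_{n,k-1}-\mu_{n,k}=\Delta_{n,k}.$$
Therefore $E|r|=E|r'|\le\Delta_{n,k}+2/k$. Next,
$$f(N'+e_I)-f(N'+e_J)=a_I(N'+e_I)-a_J(N'+e_J)+r-r'.$$
Given the data, $I$ and $N'+e_J$, the mean of $a_J(N'+e_J)$ is within $k^{-2}$ of $f(N'+e_J)/k$. The latter is within $(M_I+M_J)/k$ of $f(N'+e_I)/k$. By (8),
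$$E|\gamma_I/\tau-\beta_I|\le2\Delta_{n,k}+(5+2EM)/k\to0 .$$

Finally, $|\beta_i|\le2M_i+\bar M$, so $|\gamma_I-\beta_I|\le3(M_I+\bar M)$. The squares of these bounds are uniformly integrable, and $\tau\to1$. Hence $E\|\gamma-\beta\|_n^2=E(\gamma_I-\beta_I)^2\to0$. ∎

## 5. Proof of Theorem 1

### Condition (1) implies validity

We may assume $\sigma>0$. By Lemma 2(i),
$$\bar H-W\le\frac1{kB}\sum_{b,i}N_i^b\psi_i=\bar\psi+o_p(n^{-1/2}), \tag{9}$$
because the middle term has conditional mean $\bar\psi$ and conditional variance at most $\|\psi\|_n^2/(kB)$.

Let $\mathcal E=\{L>W\}$. This event contains the failure event $\{L>Z^*\}$. Fix a small $\varepsilon>0$ and a bounded $\varphi$ with $\|\varphi-\psi\|_2\le\varepsilon$. We claim that
$$\langle\gamma,\varphi\rangle_n\ge\sigma^2-2\varepsilon\|M\|_2-o_p(1)\quad\text{on }\mathcal E. \tag{10}$$
By (1) and passage to subsequences, it suffices to treat two cases.

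*Case 1: $k/n\to0$.* By Lemma 2(i),
$$D=\nu^{-1/2}\Big(\sum_iN_iu_i-f(N)\Big)\ge0 .$$
Put $D_0=D-E_*D=\zeta_u-Y$. Then $E_*D_0^2\le6\|M\|_n^2$.

On $\mathcal E$ we have $\bar H>W$. Hence, on $\mathcal E$ and for large $n$,
$$E_*|D_0|\le2E_*D=\frac{2k}{\sqrt\nu}(\bar u-T)\le2\sqrt{2k}\,\big(|\bar\psi|+|\bar H-T|\big)=o_p(1).$$
By Hölder's inequality,
$$|E_*\zeta_\varphi D_0|\le(E_*\zeta_\varphi^4)^{1/4}(E_*|D_0|)^{1/2}(E_*D_0^2)^{1/4}=o_p(1)\quad\text{on }\mathcal E.$$
By (6), on $\mathcal E$,
$$\langle\gamma,\varphi\rangle_n=E_*\zeta_\varphi\zeta_u-E_*\zeta_\varphi D_0=E\varphi\psi+o_p(1).$$
Since $E\varphi\psi\ge\sigma^2-\varepsilon\sigma$, (10) follows.

*Case 2: $k\to\infty$ and $\Delta_{n,k}\to0$.* We have
$$\langle\beta,\psi\rangle_n=E_*\sum_i\frac{N_i}k\psi_i\big(a_i(N)-H\big).$$
Apply Lemma 3 conditionally on $N$, with $p=q=N/k$. By Jensen's inequality and (3),
$$E[\sigma^2-\langle\beta,\psi\rangle_n]_+\le E\omega(|N/k|+k^{-2})\to0 .$$
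Lemma 5 now gives $\langle\gamma,\psi\rangle_n\ge\sigma^2-o_p(1)$. Since $\|\gamma\|_n\le2\|M\|_n$ by (8), (10) follows.

In both cases, (6), (10), Lemma 4(ii) and Cauchy–Schwarz give
$$\sqrt n\,\tilde\sigma\ge\sigma_\varepsilon-o_p(1)\quad\text{on }\mathcal E,\qquad\text{where }\sigma_\varepsilon=\frac{\sigma^2-2\varepsilon\|M\|_2}{\sigma+\varepsilon}.$$
With (9), the event $\mathcal E$ implies $\sqrt n\,\bar\psi\ge z\sigma_\varepsilon-o_p(1)$. Therefore $\limsup P(\mathcal E)\le1-\Phi(z\sigma_\varepsilon/\sigma)$. This tends to $\alpha$ as $\varepsilon\to0$.

### Verification of (1)

Case (a) is immediate.

For (b) and (c) we may assume $k\to\infty$. Let $Z'(x)=(k-1)^{-1}\sum_iN_i'h(x,\xi_i)$. Put $m(x)=Z(x)$ under U, and $m(x)=n^{-1}\sum_ih(x,\xi_i)$ under V. In $f(N'+e_I)$, integrate over the fresh observation $\xi_I$ under U, or over $I$ under V. Jensen's inequality gives
$$k\mu_{n,k}\le E\inf_x\big[(k-1)Z'(x)+m(x)\big]\le k\mu_{n,k-1}+E\sup_x|m(x)-Z'(x)|.$$
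Thus $\Delta_{n,k}\le E\sup_x|m(x)-Z'(x)|$.

(b) Under V, this is at most
$$EM\sum_iE\Big|\frac{N_i'}{k-1}-\frac1n\Big|\le EM\sqrt{\frac n{k-1}}\to0 .$$

(c) Apply Lemma 1, with $w=1$, to the family of costs $\pm(h(x,\cdot)-Z(x))$. The GC property says that $\Lambda(1)=0$ for this family. So $E\sup_x|\sum_ip_ih(x,\xi_i)-Z(x)|\to0$ as $|p|\to0$ over probability vectors. By (3), $\Delta_{n,k}\to0$ whenever $k\to\infty$.

(d) By (4), $\mu_{n,k}\le W$. By Lemma 1 and (3), $\mu_{n,\lfloor\varepsilon n\rfloor}\to W$ for fixed $\varepsilon\in(0,1)$.

Any $k<n$ with $\min\{k/n,\Delta_{n,k}\}>\varepsilon$ has $k>\varepsilon n$ and $\mu_{n,k}-\mu_{n,k-1}>\varepsilon/n$. By telescoping, the number of such $k$ is at most
$$(n/\varepsilon)\big(W-\mu_{n,\lfloor\varepsilon n\rfloor}\big)=o(n).$$
Take $\mathcal K_n=\{k<n:\min(k/n,\Delta_{n,k})\le\varepsilon_n\}$, with $\varepsilon_n\to0$ slowly enough.

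For the last assertion, apply (d) to the sequence in $\mathcal K_n\cap[an,bn]$ with the smallest coverage. The random $k$ lies in this set with probability tending to one. ∎

## 6. Proof of Theorem 2

The idea is to add decisions that memorize a bag. They lower the SAA value only slightly, but they lower the IJ standard error by more. We work along a subsequence on which $k/n\to c$.

**Step 1: a threshold.** Let $\pi_n=P(N_1>0)$. Its limit $\pi\in(0,c]$ equals $c$ under U and $1-e^{-c}$ under V. Put $\theta=1$ under U and $\theta=1-\pi$ under V. Define
$$R_m=\#\{i\le m:N_i>0\},\qquad A_{n,m}=2(\pi_nm-R_m)/\sqrt n .$$
Hoeffding's inequality under U, and the bounded differences inequality under V, give
$$P(|A_{n,m}|>v)\le2e^{-v^2n/(2k)}.$$
Along a further subsequence, $A_{n,\lfloor n/2\rfloor}\Rightarrow A$, where $A$ is centered and sub-Gaussian. The indicators $1\{N_i>0\}$ are pairwise negatively correlated, so $\operatorname{Var}(A_{n,m}-A_{n,m'})\le|m-m'|/n$. Hence $A_{n,m}\Rightarrow A$ whenever $m/n\to1/2$.

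Let $G(v)=E(A-v)_+$. There is a continuity point $v_0$ of the law of $A$ with
$$z\theta P(A>v_0)>G(v_0)/c. \tag{11}$$
Indeed, otherwise $G'\ge-G/(cz\theta)$ almost everywhere. Since $G(-1)\ge1$, this would give $G(v)\ge e^{-(v+1)/(cz\theta)}$ for $v\ge-1$, contradicting the sub-Gaussian tail.

Set $t=\pi z+v_0$ and
$$D_n(r)=\min\big\{n^{2/3},\ (\pi_nn-t\sqrt n-2r)_+\big\}.$$
This function is nonincreasing and $2$-Lipschitz.

**Step 2: the problem.** Let $F$ be uniform on $[0,1)$. One decision $x_0$ has cost $h_0=1-2\cdot1_{[0,1/2)}$. Call an observation *negative* if it lies in $[0,1/2)$, and *positive* otherwise.

The other decisions come in finite levels, indexed by a sparse subsequence $n_1<n_2<\cdots$. At level $n$, cut $[0,1/2)$ into $n^3$ equal cells. For each union $\mathcal S$ of $r$ cells, $0\le r\le n$, include a decision with cost
$$1-2\cdot1_{\mathcal S}-D_n(r)/k_n .$$
Its mean is at least $1-n^{-2}-n^{2/3}/k_n$, which exceeds $1/2$ if $n_1$ is large. So $|h|\le2$, $Z^*=0$, and $x_0$ is the unique optimal solution.

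Choose the levels recursively so that, for each level $n$:

* every later level $n'$ has $n'^{\,2/3}/k_{n'}\le n^{-5}$;
* at sample size $n$, with probability at least $1-n^{-5}$, the bag average of $h_0$ is at most $1/4$ and the bag average of every cost from an earlier level is at least $1/4$.

The second requirement involves finitely many costs. It holds for large $n$ by Hoeffding's inequality, applied to the data and then to the bag.

**Step 3: only level $n$ matters.** From now on, $n$ runs over the levels. Suppose the bag occupies $R$ cells of level $n$. The total cost of the decision $\mathcal S$ on the bag is
$$\sum_iN_ih_0(\xi_i)+2\,\#\{\text{negative draws outside }\mathcal S\}-D_n(r).$$
At least $(R-r)_+$ negative draws lie outside $\mathcal S$, and $D_n(r)\le D_n(R)+2(R-r)_+$. So the minimum over level $n$ and $x_0$ is attained by taking $\mathcal S$ to be the occupied cells. It equals
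$$f^0(N)=\sum_iN_ih_0(\xi_i)-D_n(R).$$
By Step 2, $E|H-f^0(N)/k|\le5n^{-5}$.

Define $T^0$ and $\gamma^0$ from $f^0$ as $T$ and $\gamma$ were defined from $f$. Then $T-T^0=o_p(n^{-1/2})$, and
$$\max_i|\gamma_i-\gamma^0_i|\le nk^2E_*|H-f^0(N)/k|=o_p(1).$$
By (6) and Lemma 4,
$$\sqrt n\,L=\sqrt n\,T^0-z\|\gamma^0\|_n+o_p(1). \tag{12}$$

**Step 4: the limit.** Except with probability at most $1/n$, no two observations share a cell. Work on this event. Let $m$ be the number of negative observations, and put $y_n=(n-2m)/\sqrt n$. Then $y_n\Rightarrow\mathcal N(0,1)$.

Given the data, $R$ has the law of $R_m$, and
$$D_n(R_m)/\sqrt n=\min\big\{n^{1/6},\ (A_{n,m}+\pi_ny_n-t)_+\big\}.$$
Both $T^0$ and $\|\gamma^0\|_n$ are deterministic functions of $n$ and $y_n$. Suppose $y_n\to y$, where $t-\pi y$ is a continuity point of the law of $A$. By uniform integrability,
$$\sqrt n\,T^0\to y-G(t-\pi y)/c .$$

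The vector $\gamma^0$ takes one value $\gamma_+$ on positive observations and one value $\gamma_-$ on negative ones. Apply (7) to $f^0$, with $i$ positive and $j$ negative. Let $R'$ be the number of cells occupied by $N'$. It can be coupled to lie within a bounded distance of $R_m$. Under V, also average over the negative $j$. We obtain
$$\gamma_+-\gamma_-=2-E_*\big[\Theta\,(D_n(R')-D_n(R'+1))\big],$$
where $\Theta=1$ under U and $\Theta=1-R'/m$ under V. In both cases $\Theta\to\theta$ in probability.

The increment $D_n(R')-D_n(R'+1)$ equals $2$ on the linear part of $D_n$ and $0$ on its flat parts. The chance of being next to a break point, or at the cap, tends to zero. Hence the expected increment tends to $2P(A>t-\pi y)$. Since $\gamma^0$ is centered,
$$\|\gamma^0\|_n=|\gamma_+-\gamma_-|\frac{\sqrt{m(n-m)}}n\to1-\theta P(A>t-\pi y).$$

By (12) and the extended continuous mapping theorem, $\sqrt n\,L\Rightarrow\ell(\mathcal Y)$, where $\mathcal Y$ is standard normal and
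$$\ell(y)=y-G(t-\pi y)/c-z+z\theta P(A>t-\pi y).$$
The function $\ell$ is nondecreasing, because $G$ is $1$-Lipschitz and $\pi\le c$. It is continuous at $z$, and $\ell(z)>0$ by (11). So $\ell>0$ on $(z-\delta,\infty)$ for some $\delta>0$. Along the levels,
$$\liminf P(L>Z^*)\ge1-\Phi(z-\delta)>\alpha .$$

Under U with $c=1$, the hypergeometric variance formula gives $A=0$. Every $v_0\in(-z,0)$ then satisfies (11), so $t$ can be any number in $(0,z)$. We have $\ell(y)=t>0$ for $y>t$. The lower limit of the coverage is therefore at most $\Phi(t)$, which tends to $1/2$ as $t\downarrow0$.

Finally, if $k/n$ has no limit point in $(0,\infty)$, apply Theorem 1(a) and (b) along subsequences. This proves the equivalence. ∎

## 7. Proof of Theorem 3

(i) We may assume $\sigma>0$. Put
$$p^b=N^b/k,\qquad\bar p=B^{-1}\sum_bp^b,\qquad\rho=|\bar p|,\qquad r_i=\bar p_i/\rho^2 .$$
These quantities are independent of the data, and $\sum_i\bar p_ir_i=1$. By (3), $E\rho^2\to0$.

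The numbers $kB\bar p_i$ are integers summing to $kB$, so $\rho^2\ge\max\{1/n,1/(kB)\}$. Each of them is binomial with mean $\lambda=kB/n$, and so has third moment at most $\lambda+3\lambda^2+\lambda^3$. Therefore
$$E\sum_i\bar p_ir_i^2=E\frac{\sum_i\bar p_i^3}{\rho^4}\le\frac{(kB)^{-2}+3(nkB)^{-1}+n^{-2}}{\max\{1/n,1/(kB)\}^2}\le5. \tag{13}$$
It follows that $(\max_i\bar p_i/\rho)^3\le\rho\sum_i\bar p_ir_i^2=o_p(1)$. Conditionally on the bags, the Lindeberg theorem and the weak law for weighted sums give
$$\rho^{-1}\sum_i\bar p_i\psi_i\Rightarrow\mathcal N(0,\sigma^2),\qquad\rho^2\sum_ir_i^2\psi_i^2\to\sigma^2\ \text{in probability}. \tag{14}$$

Fix $R\ge1$, and put $r_i^R=\min(r_i,R)$. Condition on the bags, and apply Lemma 3 to bag $b$ with $p=p^b$ and $q_i=p_i^br_i^R/R$. Averaging over $b$ yields
$$E\Big[\sigma^2\sum_i\bar p_ir_i^R-\sum_id_ir_i^R\psi_i\Big]_+\le R\,E\omega(|p^1|+k^{-2})\to0 .$$
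By (13), $E\sum_i\bar p_i(r_i-r_i^R)\le5/R$. Also $E[\,|d_i\psi_i|\mid\text{bags}]\le2\sigma\|M\|_2\,\bar p_i$. So removing the truncation costs $O(1/R)$ in $L^1$. Letting $R\to\infty$ gives
$$\sum_id_ir_i\psi_i\ge\sigma^2-o_p(1).$$

Cauchy–Schwarz and (14) now give $s/\rho\ge\sigma-o_p(1)$. By Lemma 2(i), $\bar H-W\le\sum_i\bar p_i\psi_i$. Hence
$$P(L^\sharp>Z^*)\le P\Big(\rho^{-1}\sum_i\bar p_i\psi_i>z\sigma-o_p(1)\Big)\to\alpha .$$

(ii) The vector $nd$ is an average of $B$ conditionally i.i.d. vectors with mean $\beta$. Since $E[(a_i(N)-H)^2\mid N]\le4EM^2$, (3) gives
$$E\|nd-\beta\|_n^2\le\frac{4n\,EM^2}B\,E|N/k|^2\le4EM^2\Big(\frac n{kB}+\frac1B\Big)\to0 .$$
We have $\sqrt n\,s=\|nd\|_n$. The claims follow from Lemma 5, (6) and Lemma 4(i). The statement about GC problems was proved in Section 5. ∎

## 8. Proof of Theorem 4

Let $N''$ be a bag of size $k-1$, drawn under the same scheme from $\{3,\dots,n\}$. Put
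$$\Gamma(y)=E_*\inf_x\Big[h(x,y)+\sum_iN_i''h(x,\xi_i)\Big],\qquad g(y)=E\Gamma(y)-E\Gamma(\xi_1).$$
Then $Eg=0$ and $|g|\le M+EM$.

Fix $y$ and $y'$. Condition on the pattern of ties among the draws, as in the classical reduction of V-statistics to U-statistics (see [2]). This expresses $\Gamma(y)-\Gamma(y')$ as a mixture of U-statistics in $\xi_3,\dots,\xi_n$. Each has order at most $k-1$ and a kernel bounded by $M(y)+M(y')$.

A U-statistic of order $r$ in $m$ observations has variance at most $r/m$ times that of its kernel [10]. Hence
$$E\big[\Gamma(y)-\Gamma(y')-g(y)+g(y')\big]^2\le\frac{k-1}{n-2}\big(M(y)+M(y')\big)^2. \tag{15}$$

*The IJ term.* Take $(i,j)=(1,2)$ in (7). The bag $N'$ avoids $\{1,2\}$ with probability at least $1-2k/n$, and given this event it has the law of $N''$. So
$$|\gamma_1-\gamma_2-\Gamma(\xi_1)+\Gamma(\xi_2)|\le4(k/n)(M_1+M_2).$$
For any vector $v$ we have $\|v-\bar v\mathbf 1\|_n^2=(2n^2)^{-1}\sum_{i,j}(v_i-v_j)^2$. Apply this to $v_i=\gamma_i-g(\xi_i)$. By exchangeability and (15),
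$$E\|\gamma-(g-\bar g)\|_n^2\le C(k/n)EM^2 .$$
With (6), this bounds the second term of (2).

*The linear approximation.* Let $T'$ be $T$ with $\xi_1$ replaced by an independent copy $\xi_1'$. This replacement changes $f(N)$ by at most $N_1(M(\xi_1)+M(\xi_1'))$. Given the event $\Omega=\{N_1=1,N_2=0\}$, the mean change is $\Gamma(\xi_1)-\Gamma(\xi_1')$.

Moreover,
$$1-\frac nkP(\Omega)=\frac nkE[N_1;\Omega^c]\le\frac{2k}n .$$
Indeed, the middle term is the probability that some other draw hits $\{1,2\}$, given that the first draw is $1$. Therefore
$$|n(T-T')-\Gamma(\xi_1)+\Gamma(\xi_1')|\le4(k/n)\big(M(\xi_1)+M(\xi_1')\big).$$
Apply Efron–Stein to the symmetric statistic $T-\bar g$, whose mean is $\mu_{n,k}$. With (15),
$$n\operatorname{Var}(T-\bar g)\le\tfrac12E\big[n(T-T')-g(\xi_1)+g(\xi_1')\big]^2\le C(k/n)EM^2 .$$
This proves (2).

*The limit statements.* All the functions $g_{n,k}$ are dominated by the fixed function $M+EM\in L^2(F)$. So $\hat\sigma_g^2=Eg^2+o_p(1)$, and the Lindeberg condition holds when $\liminf Eg^2>0$. The statements about $\bar H$ and $\tilde\sigma$ follow from (2) and Lemma 4(i) and (iii).

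Finally, under V, (4) gives $\mu_{n,k}\le W_k$. Replace each repeated draw in a bag by a fresh observation. This produces an i.i.d. sample of size $k$. The expected number of replacements is at most $k^2/(2n)$, and each changes $H$ by at most $2EM/k$ in expectation. Thus $W_k-\mu_{n,k}\le(k/n)EM$. ∎
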